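\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sstar}{S^\star}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Constant-Factor Approximation\\ for Multi-Agent Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal wants a team of agents to work on a project, but can pay them only according to its outcome. D\"utting, Ezra, Feldman, and Kesselheim showed that her optimal contract can be approximated within a constant factor in polynomial time. Value queries suffice when the reward function is submodular, and value and demand queries suffice when it is XOS.

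We give a short, self-contained proof of this theorem. We assign prices to the agents and find a set all of whose subsets are worth their price. We then delete agents, in any order, as long as the reward minus two thirds of the price stays at or above a target. The principal's utility from the remaining team is at least that target. The proof needs no scaling lemma, no decomposition of the optimal team, and no external algorithm for approximate demand. It gives ratios arbitrarily close to $5.25$ for submodular rewards and $3.25$ for XOS rewards.
\end{abstract}

\section{Introduction}

When several agents work toward one outcome and their effort cannot be observed, each is tempted to rely on the others \citep{Hol82}. The payment that keeps an agent working then depends on who else is working, so choosing a team is a combinatorial problem \citep{BFNW12}. The basic algorithmic result in this area is the constant-factor approximation of \citet{DEFK23} for submodular and XOS rewards. It underlies later work on budgets, welfare, multiple projects, and online arrivals. The purpose of this paper is to give it a simpler proof.

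\paragraph{The model in brief.}
There is a set $A$ of $n$ agents, and agent $i$ can work at cost $c_i\ge 0$. If the agents in $S$ work, the principal's expected reward is $f(S)$. To keep $i\in S$ working, she must give him a share of the reward equal to his cost divided by his marginal contribution $f(i\mid S\setminus\{i\})=f(S)-f(S\setminus\{i\})$. She therefore seeks a set $\sstar$ that maximizes
\begin{equation}\label{eq:g}
g(S)=\Bigl(1-\sum_{i\in S}\frac{c_i}{f(i\mid S\setminus\{i\})}\Bigr)f(S).
\end{equation}

\subsection{Our Contribution}

We prove both parts of the main theorem of \citet[Theorem~3.1]{DEFK23}, under the same assumptions and with the same oracles.

\begin{mainresult}[Theorem~\ref{thm:main}]
A deterministic polynomial-time algorithm approximates the optimal contract within a factor of $5.25(1+\eps)$ for submodular rewards using value queries, and within $3.25(1+\eps)$ for XOS rewards using value and demand queries.
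\end{mainresult}

The original proof first decomposes the optimal team into cheap agents and at most one expensive agent. It then computes a demand set among the cheap agents and shrinks it with a \emph{scaling lemma}. That lemma removes agents in a carefully chosen order and uses an averaging argument to find a moment at which all marginals are large. For submodular rewards, the analysis is repeated with the approximate demand algorithms of \citet{SVW17} and \citet{HFWK19}. The recent exposition of \citet{DFT26} also goes through scaling and approximate demand.

In our proof, the optimal team enters through one inequality and is never decomposed. The scaling lemma is replaced by deleting agents in arbitrary order, and approximate demand by one greedy pass. The two reward classes differ only in how the starting set is found. Although our aim is simplicity, the ratios are also smaller than those in the recent analysis of \citet{FSS26}; see Table~\ref{tab:ratios}.

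\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Value queries & Value and demand queries\\
\hline
\citet{DEFK23} & $642.7$ (submodular) & $258$ (XOS)\\
\citet{FSS26} & $6.128$ (submodular) & $3.287$ (submodular)\\
Theorem~\ref{thm:main} & $5.25$ (submodular) & $3.25$ (XOS)\\
\hline
\end{tabular}
\caption{Approximation ratios, up to an arbitrarily small loss, and the reward classes for which they are stated.}
\label{tab:ratios}
\end{table}

\subsection{Our Techniques}

We keep three ideas of \citet{DEFK23}: selecting agents by a demand query at prices proportional to $\sqrt{c_i}$, guessing the scale of these prices on a geometric grid, and falling back on the best single agent. The simplification comes from the following two steps. Let $t$ be the utility that we are trying to reach.

\paragraph{Prices as a Lagrangian relaxation.}
If an agent's marginal contribution is a fraction $s_i$ of the team's reward, his expected payment is $c_i/s_i$. For XOS rewards these fractions sum to at most $1$. We relax this constraint with multiplier $\frac94t$, and let the price $p_i$ be the minimum of $c_i/s+\frac94ts$ over $s\in[0,1]$. The price of the optimal team then exceeds its expected payment by at most $\frac94t$. For small costs this gives a square-root price. For large costs the price exceeds the cost by $\frac94t$, which keeps expensive agents out without a separate argument about the optimum.

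\paragraph{Minimality in place of scaling.}
An agent whose marginal is comparable to his square-root price needs a share of only $O(p_i/t)$. So we want a team with large marginals and total price $O(t)$. The difficulty for XOS rewards is that removing agents to lower the price can destroy the marginals of the others.

One stopping rule gives both properties. Start from a set all of whose subsets $T$ satisfy $f(T)\ge p(T)$, where $p(T)$ is the total price of $T$. Let $h=f-\frac23p$, and delete agents as long as $h$ remains at least $t$. The final set $U$ satisfies
\[
h(U)\ \ge\ t\ >\ h(U\setminus\{i\})\ \ge\ \tfrac13\,p(U\setminus\{i\})\qquad\text{for all } i\in U.
\]
The first two inequalities show that the marginal of $i$ exceeds $\frac23p_i$. The last two show that the rest of the team has price below $3t$.

\begin{example}[Why agents must be deleted]
Let $n=1000$, $f(S)=|S|/1000$, and $c_i=10^{-5}$, so each working agent needs one percent of the reward. For $t=0.004$ every price is $0.0006$. The demand set contains all agents, and its utility is $-9$. Since $h(S)=0.0006\,|S|$, deletion stops at seven agents, who give utility $0.00651\ge t$.
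\end{example}

\subsection{Related Work}

\paragraph{Approximating the optimal contract.}
For submodular rewards, \citet{FSS26} sharpen the original analysis by guessing the optimal payment as well as the optimal reward. Their value-query algorithm still calls an approximate demand routine. \citet{AHT25} give constant-factor approximations for welfare. For the limits of approximation, which we do not revisit, see \citet{DEFK23} and \citet{EFS24}.

\paragraph{Shrinking a team.}
The closest precedent for our deletion step is the downsizing lemma of \citet{FGPS25}. It first reduces payments by bag filling and then, for XOS rewards, removes further agents to restore the marginals. \citet{DEFK25} obtain a good equilibrium by scaling up a contract and maximizing a potential, which is the reward minus discounted prices. \citet{ACC25} control the size of a demand set by capping the reward function, and apply a scaling lemma afterwards. Restoring marginals at a discount is thus a known idea. What we add is that stopping at a fixed level of the discounted surplus also bounds the total payment, so no separate shrinking step is needed.

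\paragraph{Prices and greedy selection.}
Sets all of whose subsets are worth their price are a standard tool in combinatorial auctions and budget-feasible mechanisms \citep[e.g.,][]{Dob07,BCGL12}. Accepting an element when its marginal reaches a threshold is standard in submodular maximization \citep[e.g.,][]{BMKK14}. \citet{DFGK26} use this rule, with square-root prices and a cap on the reward, for online multi-agent contracts. Lemma~\ref{lem:start} collects these known facts, with proofs.

\subsection{Organization}

Section~\ref{sec:prelim} gives the definitions and a standard fact about XOS functions. Section~\ref{sec:main} contains the algorithm and its analysis.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The setting.}
Let $A=[n]=\{1,\dots,n\}$. Each agent $i$ either works, at cost $c_i\ge0$, or shirks at no cost. If $S$ is the set of working agents, the project succeeds with probability $f(S)$. Success is worth $1$ to the principal and failure is worth $0$. The function $f:2^A\to[0,1]$ is monotone, and $f(\emptyset)=0$. We write $f(i\mid S)=f(S\cup\{i\})-f(S)$, and $x(S)=\sum_{i\in S}x_i$ for a vector $x$. By convention, $0/0=0$ and $c/0=\infty$ for $c>0$.

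\paragraph{The optimization problem.}
A contract pays agent $i$ an amount $\alpha_i\ge0$ on success and $\beta_i\ge0$ on failure. The principal chooses a contract together with a pure Nash equilibrium $S$ of it. An agent $i\in S$ is willing to work exactly when $(\alpha_i-\beta_i)f(i\mid S\setminus\{i\})\ge c_i$, and an unpaid agent is always willing to shirk. The cheapest way to sustain $S$ is therefore to set $\alpha_i=c_i/f(i\mid S\setminus\{i\})$ for $i\in S$ and all other payments to zero. This leaves the principal the utility $g(S)$ in \eqref{eq:g}, where $g(S)=-\infty$ if some $\alpha_i$ is infinite. A set $S$ is a \emph{$\gamma$-approximation} if $\gamma\, g(S)\ge g(\sstar)$. Note that $g(\sstar)\ge g(\emptyset)=0$.

\paragraph{Reward classes and oracles.}
The function $f$ is \emph{submodular} if $f(i\mid T)\ge f(i\mid S)$ whenever $T\subseteq S$ and $i\notin S$. It is \emph{XOS} if it is the pointwise maximum of finitely many non-negative additive functions. Every submodular reward function is XOS \citep{LLN06}: take one additive function for each ordering of the agents, giving each agent his marginal with respect to his predecessors. A \emph{value query} returns $f(S)$ for a given set $S$. A \emph{demand query} returns a maximizer of $f(S)-p(S)$ for given prices $p\in\mathbb{R}^n_{\ge0}$.

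\paragraph{Marginals of XOS functions.}
We use one standard inequality \citep{FKL12,DEFK23}.

\begin{lemma}\label{lem:marginals}
If $f$ is XOS and $T\subseteq S$, then $\sum_{i\in T}f(i\mid S\setminus\{i\})\le f(T)$.
\end{lemma}

\begin{proof}
Choose an additive function $a\le f$ with $a(S)=f(S)$. For $i\in T$ we have $f(i\mid S\setminus\{i\})\le a(S)-a(S\setminus\{i\})=a_i$. So the sum is at most $a(T)\le f(T)$.
\end{proof}

\section{One Algorithm for Submodular and XOS}\label{sec:main}

In this section we prove the following theorem.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, one can compute in time polynomial in $n$ and $1/\eps$:
\begin{enumerate}
\item a $\frac{21}{4}(1+\eps)$-approximation to the optimal contract for submodular $f$, using value queries;
\item a $\frac{13}{4}(1+\eps)$-approximation to the optimal contract for XOS $f$, using value and demand queries.
\end{enumerate}
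\end{theorem}

Throughout, $f$ is XOS, which includes the submodular case. We fix a target $t>0$ for now, and choose it in Section~\ref{sec:together}.

\subsection{Pricing the Agents}

Give agent $i$ the price
\begin{equation}\label{eq:price}
p_i=\min_{0\le s\le1}\Bigl(\frac{c_i}{s}+\frac94\,ts\Bigr)=
\begin{cases}
3\sqrt{tc_i} & \text{if } c_i\le\frac94t,\\[2pt]
c_i+\frac94t & \text{otherwise.}
\end{cases}
\end{equation}
The minimum is attained at $s=\min\{1,\frac23\sqrt{c_i/t}\}$. Our first lemma says that a profitable team has a large surplus at these prices.

\begin{lemma}\label{lem:price}
If $g(S)>0$, then $f(S)-p(S)\ge g(S)-\frac94t$.
\end{lemma}

\begin{proof}
We have $f(S)>0$. The numbers $s_i=f(i\mid S\setminus\{i\})/f(S)$ for $i\in S$ are non-negative, and they sum to at most $1$ by Lemma~\ref{lem:marginals}. Substituting them into \eqref{eq:price} gives
\[
p(S)\le\sum_{i\in S}\frac{c_i}{s_i}+\frac94t=f(S)-g(S)+\frac94t.\qedhere
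\]
\end{proof}

\subsection{Finding a Starting Set}

Call a set $D$ \emph{supported} if $f(T)\ge p(T)$ for all $T\subseteq D$. Subsets of a supported set are supported. Define the \emph{discounted surplus}
\[
h(S)=f(S)-\tfrac23\,p(S).
\]
The next lemma is the only step in which the two reward classes are handled differently.

\begin{lemma}\label{lem:start}
Let $M=\max_{S\subseteq A}\,(f(S)-p(S))$.
\begin{enumerate}
\item If $f$ is submodular, $n$ value queries suffice to find a supported set $D$ with $h(D)\ge M/3$.
\item If $f$ is XOS, one demand query suffices to find a supported set $D$ with $h(D)\ge M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with $D=\emptyset$. For $i=1,\dots,n$, add $i$ to $D$ if $f(i\mid D)\ge p_i$. By submodularity, every subset $T$ of the final set $D$ satisfies
\[
f(T)=\sum_{i\in T}f(i\mid T\cap[i-1])\ge\sum_{i\in T}f(i\mid D\cap[i-1])\ge p(T),
\]
so $D$ is supported. Submodularity also gives $f(i\mid D)<p_i$ for each rejected agent $i$. Hence, for every $S$,
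\[
f(S)\le f(D\cup S)\le f(D)+\sum_{i\in S\setminus D}f(i\mid D)\le f(D)+p(S).
\]
Thus $f(D)\ge M$. Since $p(D)\le f(D)$, we get $h(D)\ge f(D)/3\ge M/3$.

(2) Let $D$ be a demand set at prices $p$. Then $h(D)\ge f(D)-p(D)=M$. Removing an agent from $D$ cannot increase $f-p$, so $p_i\le f(i\mid D\setminus\{i\})$ for all $i\in D$. By Lemma~\ref{lem:marginals}, $D$ is supported.
\end{proof}

\subsection{Passing to a Minimal Set}

We now come to the main step. Let $b=\max_{i\in A}\,(f(\{i\})-c_i)$. If $b>0$, this is the utility of the best single-agent team.

\begin{lemma}\label{lem:minimal}
Suppose that $t\ge b$. If $U$ is supported, $h(U)\ge t$, and $h(U\setminus\{i\})<t$ for all $i\in U$, then $g(U)\ge t$.
\end{lemma}

\begin{proof}
The set $U$ is non-empty because $h(\emptyset)=0<t$. Consider any $i\in U$. Since $U$ is supported, $p_i\le f(\{i\})\le c_i+t$. By \eqref{eq:price}, the difference $p_i-c_i$ is a non-decreasing function of $c_i$, and it equals $\frac54t>t$ at $c_i=\frac14t$. So $c_i<\frac14t$, and therefore
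\begin{equation}\label{eq:small}
p_i<\frac54t\qquad\text{and}\qquad c_i\le\frac{p_i^2}{9t}.
\end{equation}

The inequality $h(U)>h(U\setminus\{i\})$ says that $f(i\mid U\setminus\{i\})>\frac23p_i$. With \eqref{eq:small}, this bounds the share of agent $i$:
\[
\frac{c_i}{f(i\mid U\setminus\{i\})}\le\frac{p_i}{6t}.
\]
Using again that $U$ is supported, we have $\frac13p(U\setminus\{i\})\le h(U\setminus\{i\})<t$. With \eqref{eq:small}, this bounds the total price $P=p(U)$:
\[
P<3t+p_i<\tfrac92t.
\]
The shares thus sum to at most $P/(6t)<1$, while $h(U)\ge t$ gives $f(U)\ge t+\frac23P$. We conclude that
\[
g(U)\ge\Bigl(1-\frac{P}{6t}\Bigr)\Bigl(t+\frac23P\Bigr)=t+\frac{P}{9t}\Bigl(\frac92t-P\Bigr)\ge t.\qedhere
\]
\end{proof}

\subsection{Putting It All Together}\label{sec:together}

Algorithm~\ref{alg:main} tries a geometric sequence of targets and returns the best team that it finds.

\begin{algorithm}[ht]
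\DontPrintSemicolon
\caption{Approximately optimal team}\label{alg:main}
\KwData{Oracle access to $f$, costs $c_1,\dots,c_n$, accuracy $\eps\in(0,1]$}
\KwResult{A set of agents to incentivize}
Let $i^\star$ maximize $f(\{i\})-c_i$, and let $b$ be the maximum\;
\lIf{$b\le0$}{\Return $\emptyset$}
$\mathcal{C}\leftarrow\{\{i^\star\}\}$\;
\For{$j=0,1,\dots,\lfloor\log_{1+\eps}n\rfloor$}{
  Let $t=(1+\eps)^jb$, define $p$ by \eqref{eq:price}, and let $h=f-\frac23p$\;
  $U\leftarrow$ the set $D$ from Lemma~\ref{lem:start}\;
  \lWhile{some $i\in U$ has $h(U\setminus\{i\})\ge t$}{$U\leftarrow U\setminus\{i\}$}
  $\mathcal{C}\leftarrow\mathcal{C}\cup\{U\}$\;
}
\Return a set in $\mathcal{C}$ with the largest value of $g$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $O(1+\eps^{-1}\log n)$ targets. Each takes at most one demand query and $O(n^2)$ value queries and arithmetic operations. No demand query is made in the submodular case.

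The output always has non-negative utility, so we may assume $g(\sstar)>0$. Every marginal in $\sstar$ is at most $f(\sstar)$, and XOS functions are subadditive. Hence
\[
0<g(\sstar)\le f(\sstar)-c(\sstar)\le\sum_{i\in\sstar}\bigl(f(\{i\})-c_i\bigr)\le|\sstar|\,b.
\]
It follows that $g(\{i^\star\})=b>0$ and $g(\sstar)\le nb$.

Let $\rho=3$ in the submodular case and $\rho=1$ in the XOS case, and put $\gamma=\rho+\frac94$. If $g(\sstar)\le\gamma b$, then $\{i^\star\}$ is a $\gamma$-approximation. Otherwise $b<g(\sstar)/\gamma\le nb$, so the algorithm tries a target $t\ge b$ with
\[
t\le g(\sstar)/\gamma<(1+\eps)t.
\]
For this target, Lemmas~\ref{lem:start} and~\ref{lem:price} give a supported set $D$ with
\[
h(D)\ge\frac{f(\sstar)-p(\sstar)}{\rho}\ge\frac{g(\sstar)-\frac94t}{\rho}\ge t.
\]
The while loop preserves $h(U)\ge t$, and it stops when $h(U\setminus\{i\})<t$ for all $i\in U$. The final set $U\subseteq D$ is supported, so Lemma~\ref{lem:minimal} yields
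\[
g(U)\ge t>\frac{g(\sstar)}{\gamma(1+\eps)}.
\]
Finally, $\gamma=\frac{21}{4}$ in the submodular case and $\gamma=\frac{13}{4}$ in the XOS case.
\end{proof}

\begin{remark}[Finite precision]
We have counted a square root as one arithmetic operation. To stay within rational arithmetic, round each price up to a multiple of $\eps t/n$. Lemma~\ref{lem:price} then loses an additional $\eps t$, and Lemma~\ref{lem:start} holds for any non-negative prices. In Lemma~\ref{lem:minimal}, the bound $p_i\le c_i+t$ for the rounded price implies the same bound for the exact price. So \eqref{eq:small} holds for the rounded price, and the rest of that proof is unchanged. The only effect is to replace $\gamma$ by $\gamma+\eps$.
\end{remark}

\end{document}
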